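# Anomalous Excitonic Funneling in Dendrimers with Random Forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean first passage time (MFPT) on a dendrimer of $g$ generations with random intersegment forces is analyzed rigorously. Its exponential growth rate is found for a funnel of any shape, and its limit law is found at every non-exponential point of the phase diagram of the linear funnel. Below the freezing temperature, an anomalous phase separates the exponential and linear ones. There the MFPT and the trapping time itself scale as $g^{1/\kappa}$, $\kappa<1$, with stable distributions, while the MFPT averaged over the periphery remains exponential. Where the phases meet, the MFPT grows as $g^{3/2}\ln g$.

---

Extended dendrimers are tree-like molecules whose exciton energy decreases from the periphery to the core, which makes them candidates for light-harvesting antennae [1]. Branching drives an exciton outward and the funnel drives it inward. Without disorder, the MFPT is exponential, quadratic or linear in $g$ according to which effect prevails [2].

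Raychaudhuri, Shapir, Chernyak and Mukamel [3] introduced a nonlinear funnel and four models of quenched disorder. For independent forces on all bonds, their model (iv), they used replicas to predict a glassy phase with a temperature-independent critical force. A longer account [4] related this phase to directed polymers on a tree [5]. It considered the MFPT averaged over the periphery, and placed a direct exponential-to-linear transition at that force. Neither paper obtained the distribution of the MFPT in this model.

Rigorous work on such environments has mainly treated walks leaving the root of an infinite tree [6,7]. Stable passage times caused by traps are known on a line [8] and for outward-biased walks on trees with dead ends [9]. We borrow this picture of traps along a backbone, together with tail theorems for recursions on trees [10,11] and standard tools for branching random walks [12]. To our knowledge, the inward passage problem has not been solved.

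This Letter solves it for large $g$. *(i)* For any funnel we compute the growth rates of the MFPT from one site and of its peripheral average. The critical force of [3] is correct for the first but, at low temperature, not for the second. *(ii)* For a linear funnel we find five non-exponential regimes and the limit law in each. Three of them are missing from the phase diagram of [4]. *(iii)* We obtain the distribution of the trapping time in the new phase.

The absorbing core is generation $0$, and each site of generation $n<g$ has $c\ge2$ children. A site $v$ of generation $n$ lies above its parent in energy by $\epsilon(n)-\epsilon(n-1)+\delta_v$. The $\delta_v$ are independent and identically distributed, with zero mean, a density, and all exponential moments finite. As in [3], inward rates equal $1$, and the outward rate into $v$ is
$$A_v=e^{-\beta[\epsilon(n)-\epsilon(n-1)+\delta_v]}.$$

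Let $T$ be the trapping time from a fixed peripheral site. The MFPT $\tau$ is its mean at fixed disorder, and $\bar\tau$ is the average of $\tau$ over the periphery. Brackets and $P$ refer to all the randomness present, and $C$ denotes constants independent of $g$. The mean time to pass from $v$ to its parent obeys
$$Z_v=1+\sum_{w\text{ child of }v}A_wZ_w, \tag{1}$$
and $\tau$ is the sum of the $Z_v$ along the direct path to the core.

Define $\Lambda(b)=\ln(c\langle e^{-b\delta}\rangle)$ and $\eta(b)=\Lambda(b)-b\Lambda'(b)$. Since $\delta$ has no atoms, $\eta$ decreases from $\ln c$ to $-\infty$ on $b\ge0$. Its zero $\beta_c$ is the freezing point, and it minimizes $\Lambda(b)/b$. The quenched and annealed critical forces are
$$f_c=\min_{0<b\le\beta}\frac{\Lambda(b)}b,\qquad f_a=\frac{\Lambda(\beta)}\beta .$$
They coincide for $\beta\le\beta_c$. For Gaussian disorder of variance $\lambda^2$, we have $\beta_c=\sqrt{2\ln c}/\lambda$ and $f_a=\ln c/\beta+\beta\lambda^2/2$, while $f_c=\lambda\sqrt{2\ln c}$ for $\beta\ge\beta_c$.

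**Nonlinear potential with random forces.**

Put
$$G(k,m)=\beta\min_{0<b\le\beta}\frac{k\ln c+m\Lambda(b)}b-k\ln c .$$
With probability tending to one, and uniformly over all potentials $\epsilon$,
$$\ln\tau=\max_{1\le k\le n\le g}\{\beta f_c(n-k)-\beta[\epsilon(n)-\epsilon(k)]\}+O(g^{3/4}), \tag{2}$$
$$\ln\bar\tau=\max_{1\le k\le n\le g}\{G(k,n-k)-\beta[\epsilon(n)-\epsilon(k)]\}+O(g^{3/4}). \tag{3}$$

To prove this, let $W_{k,m}$ be the sum of $e^{-\beta\sum\delta}$ over all $m$-step outward paths from the roots of $c^k$ independent trees. Iterating (1) writes $\tau$ as a sum over $k\le n$ of terms distributed as $e^{-\beta[\epsilon(n)-\epsilon(k)]}W_{0,n-k}$. For $\bar\tau$, replace $W_{0,n-k}$ by $c^{-k}W_{k,n-k}$. Set $G^*=G(k,m)+k\ln c$. Since $G(0,m)=\beta f_cm$, it suffices to show that $|\ln W_{k,m}-G^*|\le Cg^{3/4}$ outside probability $o(g^{-2})$, for $k+m\le g$. The case $m=0$ is trivial.

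*(i) Concentration:* We use the martingale method of [13]. Switching on the disorder of one generation multiplies $W=W_{k,m}$ by $\sum p_ve^{-\beta\delta_v}$, where the probability vector $p$ depends only on the other generations. Reveal the generations in turn. By Jensen's inequality, the martingale increments $d$ of $\ln W$ have conditional means of $e^{|d|}$ at most $\langle 2\cosh\beta\delta\rangle^2$. Bernstein's inequality for martingales then gives
$$P(|\ln W-\langle\ln W\rangle|>y)\le2e^{-y^2/Cg},\qquad 0\le y\le g. \tag{4}$$

*(ii) Upper bound:* Let $b$ be the minimizer in $G$. Subadditivity of $x^{b/\beta}$ gives $\langle W^{b/\beta}\rangle\le c^ke^{m\Lambda(b)}$, so $\langle\ln W\rangle\le G^*$.

*(iii) Lower bound:* Write $\eta=\eta(b)$. Minimality means $k\ln c+m\eta\ge0$, with equality if $b<\beta$. Hence $G^*=k\ln c+m\eta+\beta m\Lambda'(b)$, and $k\ln c+j\eta\ge0$ for $0\le j\le m$.

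Let $\mathcal N$ count the paths whose partial sums of $-\delta$ stay within $C\sqrt g$ of $j\Lambda'(b)$ at every step $j$. Reweighting by $e^{-b\delta}$ and using Kolmogorov's maximal inequality gives $\langle\mathcal N\rangle=c^ke^{m\eta+O(\sqrt g)}$ for large $C$. Pairs of paths in one tree that share exactly $j$ steps contribute at most $c^ke^{(2m-j)\eta+O(\sqrt g)}$ to $\langle\mathcal N^2\rangle$. Therefore
$$\frac{\langle\mathcal N^2\rangle}{\langle\mathcal N\rangle^2}\le1+e^{O(\sqrt g)}\sum_{j=0}^mc^{-k}e^{-j\eta}\le e^{O(\sqrt g)}.$$
By the Paley–Zygmund inequality, $\mathcal N\ge\langle\mathcal N\rangle/2$ with probability at least $e^{-O(\sqrt g)}$. On that event, $\ln W\ge G^*-O(\sqrt g)$. This is compatible with (4) only if $\langle\ln W\rangle\ge G^*-O(g^{3/4})$. A second use of (4) completes the proof.

Since $\Lambda\ge\ln c$, we have $\beta f_cm\le G(k,m)\le\beta f_c(k+m)$. For a bounded potential, such as the Hartree–Fock funnel of [3], both $\tau$ and $\bar\tau$ therefore equal $e^{\beta f_cg+o(g)}$.

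We also have $G(k,m)\le\beta f_am$, with equality when $k\ln c+m\eta(\beta)\ge0$. Thus, for the linear funnel $\epsilon(n)=fn$, $\tau$ grows exponentially exactly when $f<f_c$, whereas **$\bar\tau$ grows exponentially exactly when $f<f_a$**. The two differ because the average samples rare subtrees that a given path never meets.

No other funnel shape does better. Suppose $\ln\bar\tau=o(g)$ and fix $\gamma>0$. Cut the generations beyond $\gamma g$ into a bounded number of blocks, each short enough that $G=\beta f_am$. Applying (3) to each block, and to the first $\gamma g$ generations, gives $\epsilon(g)-\epsilon(1)\ge(1-\gamma)f_ag-o(g)$. So the total energy drop must be at least $f_ag-o(g)$.

**Random Cayley tree with a linear potential.**

Let $\epsilon(n)=fn$ with $f\ge f_c$, and define
$$\phi(s)=c\langle A^s\rangle=e^{\Lambda(\beta s)-\beta sf}.$$
The following five regimes exhaust this region. The limits in (a)–(d) hold in probability.

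*(a)* $f>f_a$: $\quad\tau/g\to1/[1-\phi(1)]$.

*(b)* $f=f_a$, $\beta<\beta_c$: $\quad\tau/g^2\to1/2$.

*(c)* $f=f_a$, $\beta=\beta_c$: with $\sigma^2=\beta_c^2\Lambda''(\beta_c)$,
$$\frac{\tau}{g^{3/2}\ln g}\to\frac4{3\sigma}\sqrt{\frac2\pi}.$$

*(d)* $f=f_a$, $\beta>\beta_c$: $\quad\tau/(g\ln g)\to1/|\eta(\beta)|$.

*(e)* $f_c\le f<f_a$, $\beta>\beta_c$: let $\kappa\in[\beta_c/\beta,1)$ be the largest root of $\phi(\kappa)=1$. Then $\tau/g^{1/\kappa}$ converges in distribution to a one-sided stable law:
$$\langle e^{-t\tau/g^{1/\kappa}}\rangle\to e^{-Kt^\kappa},\qquad K=(1-c^{-1})\,\Gamma(1-\kappa)H\langle U^\kappa\rangle . \tag{5}$$
Here $U=1+A_1+A_1A_2+\cdots$ with independent rates, and $H>0$ is the tail amplitude in (14) below.

For Gaussian disorder, the constant in (c) is $4/(3\sqrt{\pi\ln c})$, and
$$\kappa=\frac{f+\sqrt{f^2-2\lambda^2\ln c}}{\beta\lambda^2}.$$
We set $\kappa=1$ in (a)–(d), so that $\langle A^\kappa\rangle\le1/c$ in every regime. The derivation has four steps.

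*(i) Reduction to the direct path:* Number its sites $j=0,\dots,g-1$ from the periphery, and let $A_j$ be the rate from $j$ to $j-1$. Removing the excursions into side branches leaves a walk on a line. At fixed disorder, its residence time $L_{j,g}$ on site $j$ is exponentially distributed, with mean
$$U_{j,g}=1+A_{j+1}+\dots+A_{j+1}\cdots A_{g-1}.$$

Extend the line to infinity, and drive the walk by independent Poisson clocks attached to the sites. Then $U_{j,g}$ and $L_{j,g}$ are functions of the rates and clocks at sites $\ge j$, and these functions depend only on $g-j$. As $g\to\infty$ they increase to stationary ergodic sequences $U_j$ and $L_j$. Both have finite $\kappa$th moments, because $\langle U^\kappa\rangle\le\sum_i\langle A^\kappa\rangle^i<\infty$.

Equation (1) gives
$$\tau=\sum_{j<g}U_{j,g}\Big(1+{\sum_w}'A_wZ_w\Big),$$
where $w$ runs over the children of $j$ off the path. Let $Z^{(j)}$ denote the solution of (1) at a site with $j$ generations outside it. It involves $c$ independent branches, of which the bracket contains $c-1$. Averaging over the side branches therefore yields the exact formula
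$$\langle e^{-\theta\tau}\rangle=\Big\langle e^{-\sum_{j<g}F_j(U_{j,g})}\Big\rangle,\qquad F_j(x)=\frac{\theta x}c-(1-c^{-1})\ln\langle e^{-x\theta Z^{(j)}}\rangle . \tag{6}$$
The function $F_j(x)$ increases with $j$ and $x$, and is concave in $x$.

Take $\theta=t/\nu_g$, where $\nu_g$ is the claimed scale of $\tau$ and $t>0$ is fixed. Suppose that, for continuous functions $\omega$ and $F$,
$$gF_{\lfloor yg\rfloor}(x)\to\omega(y)F(x)\quad(0<y\le1),\qquad g\min\{1,F_g(x)\}\le C(1+x^\kappa). \tag{7}$$
Then, for $X=U$ or $X=L$,
$$\sum_{j<g}F_j(X_{j,g})\to\langle F(X)\rangle\int_0^1\omega(y)\,dy\quad\text{in probability}. \tag{8}$$

Indeed, monotonicity makes the limit in (7) locally uniform in $x$. For $j=\lfloor yg\rfloor$ with $0<y<1$, stationarity and dominated convergence show that $g\min\{1,F_j(X_{j,g})\}-\omega(y)F(X_j)$ tends to zero in mean, boundedly in $y$. Integrate over $y$ and apply the ergodic theorem to $\int\omega(y)F(X_{\lfloor yg\rfloor})dy$. The truncation at $1$ is inactive with probability tending to one, since $gP[C(1+X^\kappa)\ge g]\to0$. This proves (8).

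It remains to verify (7). This requires the behavior of $\psi_n(\theta)=1-\langle e^{-\theta Z^{(n)}}\rangle$ for $n=\lfloor yg\rfloor$.

*(ii) Barrier estimates:* In a subtree, let $|v|$ be the depth of $v$ and $\Pi_v$ the product of the rates leading to it. Thus $Z^{(n)}=\sum_{|v|\le n}\Pi_v$.

In regimes (b)–(e), $\phi(\kappa)=1$. We can then define a random walk $S_k$, with $S_0=0$, by the step law $\langle Q(S_1)\rangle=c\langle A^\kappa Q(-\kappa\ln A)\rangle$. Independence gives the many-to-one formula, in which $v_i$ is the ancestor of $v$ at depth $i$:
$$\Big\langle\sum_{|v|=k}\Pi_v^\kappa\,Q\big((-\kappa\ln\Pi_{v_i})_{i\le k}\big)\Big\rangle=\big\langle Q\big((S_i)_{i\le k}\big)\big\rangle . \tag{9}$$
The drift of $S$ is $-\kappa\phi'(\kappa)$, which equals $\eta(\beta)$ in (b)–(d).

For $a\ge0$, let $N_a$ be the first $k$ with $S_k<-a$. Call $v$ *good* if $\Pi^\kappa\le e^a$ at $v$ and at all its ancestors. Counting first violations with (9) gives
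$$P(\text{some site is not good})\le\langle e^{S_{N_a}};N_a<\infty\rangle\le e^{-a}. \tag{10}$$

We use two known estimates for a centered walk with step variance $\sigma^2$ and finite third moment, from [14] and [12] respectively. Uniformly in $a,r\ge0$ and $k\ge1$,
$$P(N_a>k)=\operatorname{erf}\big(a/\sigma\sqrt{2k}\big)+O(k^{-1/2}), \tag{11}$$
$$P(N_a>k,\ r\le a+S_k\le r+1)\le C(1+a)(1+r)k^{-3/2}. \tag{12}$$
Restarting the walk at its first visit to the interval shows that the left side of (12), summed over $k\ge0$, is at most $C(1+r)^2$ for every $a$. This summed bound also holds for nonzero drift, by transience.

Now consider (b)–(d), and set $M_n(a)=\sum_{k=0}^nP(N_a>k)$. Let $\mu_n$ equal $n$, $\sqrt n$ and $1$ in the three cases. Then $M_n(a)\le C(1+a)\mu_n$. This is trivial in (b), follows from (11) in (c), and follows from $\langle N_a\rangle\le C(1+a)$ in (d). We claim that
$$\theta M_n(a)-C\theta^2e^a\mu_n^2\le\psi_n(\theta)\le\theta M_n(a)+e^{-a}. \tag{13}$$

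Let $Y$ be the part of $Z^{(n)}$ contributed by good sites. By (9), $\langle Y\rangle=M_n(a)$, so (10) gives the upper bound. For the lower bound, use $1-e^{-z}\ge z-z^2/2$, and group the pairs in $Y^2$ by their last common ancestor $w$. Different branches out of $w$ are independent. Given the path to a good $w$, its pairs therefore contribute at most $[\Pi_wM_n(a-\ln\Pi_w)]^2$ on average. Hence
$$\langle Y^2\rangle\le\sum_k\big\langle e^{-S_k}M_n(a+S_k)^2;\,N_a>k\big\rangle\le Ce^a\mu_n^2\sum_{r=0}^\infty(1+r)^4e^{-r},$$
which proves (13).

*(iii) Regimes (a)–(d):* Here the bound in (7) follows from the limit in (7), since concavity gives $F_g(x)\le(1+x)F_g(1)$.

In (a), $Z^{(n)}$ increases to a limit with mean $1/[1-\phi(1)]$. Thus $\omega=1$ and
$$F(x)=tx\Big[\frac1c+\frac{1-c^{-1}}{1-\phi(1)}\Big].$$
As $\langle U\rangle=1/[1-\phi(1)/c]$, the limit in (8) is $t/[1-\phi(1)]$.

In (b), $\psi_n(\theta)\le\theta(n+1)$. Conversely, $M_n(a)\ge nP(N_a=\infty)$, and this probability tends to one as $a\to\infty$. Using (13) with fixed large $a$, we obtain $g\psi_n(\theta)\to ty$.

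In (c) and (d), choose $e^{-a}=\theta\mu_n$, so that $a\sim\ln g$. Equation (13) becomes
$$\psi_n(\theta)=\theta M_n(a)+O(\theta\mu_n),$$
and $g\theta\mu_n\to0$. In (c), summing (11) gives
$$M_n(a)=\frac{2a}{\sigma}\sqrt{\frac{2n}\pi}+O(\sqrt n+a^2).$$
In (d), $N_a/a\to1/|\eta(\beta)|$ in mean by renewal theory. Since $n\gg a$, this gives $M_n(a)\sim a/|\eta(\beta)|$.

Thus (7) holds in (b), (c) and (d), with $F(x)=(1-c^{-1})tx$ and, respectively,
$$\omega(y)=y,\qquad \omega(y)=\frac2\sigma\sqrt{\frac{2y}\pi},\qquad\omega(y)=\frac1{|\eta(\beta)|}.$$
In these regimes $\langle U\rangle=1/(1-c^{-1})$, so $\langle F(U)\rangle=t$. Integrating $\omega$ yields the stated constants.

*(iv) Regime (e):* We use the following tail theorem. Suppose $0<\kappa<1$, $\phi(\kappa)=1$ and $\phi'(\kappa)\ge0$, and that $\ln A$ is nonlattice with all exponential moments finite. Then $Z=Z^{(\infty)}$ is finite, and
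$$P(Z>z)\sim Hz^{-\kappa},\qquad0<H<\infty. \tag{14}$$
This is proved in [10] for $\phi'(\kappa)>0$, which is the case $f>f_c$. It is proved in [11] for $\phi'(\kappa)=0$, which is the case $f=f_c$.

It follows that $\psi_\infty(\theta)\sim\Gamma(1-\kappa)H\theta^\kappa$ as $\theta\to0$. Hence $\min\{1,F_g(x)\}\le C(\theta x)^\kappa$, which is the bound in (7). We must still show that the finite depth is immaterial, namely that $g[\psi_\infty(\theta)-\psi_n(\theta)]\to0$.

For $f>f_c$, fix $s\in(\kappa/2,\kappa)$ with $\phi(s)<1$. Subadditivity gives
$$\langle(Z-Z^{(n)})^s\rangle\le C\phi(s)^n, \tag{15}$$
so the difference is exponentially small.

For $f=f_c$, the walk $S$ is centered. Take $a=\ln g+a_0$ and $p=1/\kappa-1$. By (9), (10) and (12),
$$\psi_\infty-\psi_n\le e^{-a}+\theta\sum_{k>n}\langle e^{-pS_k};N_a>k\rangle\le e^{-a}+C\theta e^{pa}\frac{1+a}{\sqrt n}.$$
Since $\theta e^{pa}=te^{pa_0}/g$, the right side multiplied by $g$ tends to $e^{-a_0}$. Now let $a_0\to\infty$.

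Thus (7) holds with $\omega=1$ and $F(x)=(1-c^{-1})\Gamma(1-\kappa)H(tx)^\kappa$. Equations (6) and (8) then give (5).

**Trapping-time distribution in the anomalous phase.**

A time-resolved measurement probes $T$ rather than its mean. In regime (e), averaging over both the hopping and the disorder, we find
$$\langle e^{-tT/g^{1/\kappa}}\rangle\to e^{-K't^\kappa},\qquad K'=(1-c^{-1})\frac{\pi\kappa H}{\sin\pi\kappa}\big\langle U(U+R)^{\kappa-1}\big\rangle . \tag{16}$$
Here $R=\sum_{k\ge1}e^{S_k/\kappa}$ is independent of $U$. It plays the role of the resistance between the direct path and a deep trap.

For $f>f_c$, the drift of $S$ is negative, so $R<\infty$ and $K'>0$. The anomalous exponent then governs the trapping time itself. For $f=f_c$, the walk is recurrent, so $R=\infty$ and $K'=0$. In that case $T/\tau\to0$ in probability.

To derive (16), consider a residence time $x$ on a site $v$, together with the excursions into its children. The total duration has Laplace transform $e^{-xh_v}$, where
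$$h_v=\theta+\sum_{w\text{ child of }v}A_w\frac{h_w}{1+h_w}. \tag{17}$$
This holds because excursions into $w$ start at rate $A_w$, and each has transform $1/(1+h_w)$. A recursion of this type is used in [7].

Consequently, (6) holds for $T$ once $U_{j,g}$ is replaced by $L_{j,g}$ and $\theta Z^{(j)}$ by the corresponding $h^{(j)}$. Monotonicity is preserved, and so is the bound in (7), because $h\le\theta Z$. We need only show that
$$\theta^{-\kappa}\langle1-e^{-xh^{(n)}}\rangle\to J(x)=\kappa H\int_0^\infty\big\langle1-e^{-x/(R+1/z)}\big\rangle\frac{dz}{z^{1+\kappa}} . \tag{18}$$

*(i) Linearizing at depth $k$:* Define $h_{[k]}\ge h^{(n)}$ by inserting at each site $v$ of depth $k$ the input $\theta Z_v$, computed on an infinite subtree, and iterating (17) inward. The $c^k$ inputs are independent and have the tail (14).

Fix $\gamma>0$, and discard the inputs below $\gamma$ as well as the additive terms $\theta$. Since $h/(1+h)$ is 1-Lipschitz, the mean change in $h_{[k]}$ is $O(\theta^\kappa\gamma^{1-\kappa}+\theta)$ at fixed $k$. Two inputs exceed $\gamma$ with probability $O(\theta^{2\kappa})$. A single input $z$ at $v$ produces the output
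$$\Big[\sum_{i=1}^k\Pi_{v_i}^{-1}+(\Pi_vz)^{-1}\Big]^{-1}.$$
Let $\theta\to0$ and then $\gamma\to0$. Rescaling $z$ by $\Pi_v$ produces a factor $\Pi_v^\kappa$, so (9) performs the sum over $v$. The result is (18) for $h_{[k]}$, with $R$ replaced by its $k$th partial sum.

These limits decrease to $J(x)$ as $k\to\infty$. For $f=f_c$ we have $J=0$, and (18) follows.

*(ii) Error of the linearization:* Let $f>f_c$, and take $s$ as in (15). Subtract (17) from $\theta$ times (1), and use $h^2/(1+h)\le\min(h,h^2)$. At any depth $m$, this gives
$$0\le\theta Z^{(m)}-h^{(m)}\le\sum_{|w|\ge1}\Pi_w\min(\theta Z_w,\theta^2Z_w^2).$$
Because $s<\kappa<2s$, Eq. (14) implies $\langle\min(\theta Z,\theta^2Z^2)^s\rangle\le C\theta^\kappa$. As $\phi(s)<1$, the whole sum also has $s$th moment at most $C\theta^\kappa$. Combining this with (15) and the Lipschitz property, we obtain
$$\langle(h_{[k]}-h^{(n)})^s\rangle\le C\phi(s)^k\theta^\kappa+C\phi(s)^n .$$
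A change $\Delta$ in $h$ alters $e^{-xh}$ by at most $(x\Delta)^s$. Letting $g\to\infty$ and then $k\to\infty$ proves (18).

Finally, (8) applies with $\omega=1$ and $F=(1-c^{-1})t^\kappa J$. Given $U$, the variable $L$ is exponential with mean $U$, so
$$\langle J(L)\rangle=\kappa H\Big\langle\int_0^\infty\frac{Uz^{-\kappa}\,dz}{1+(U+R)z}\Big\rangle=\frac{\pi\kappa H}{\sin\pi\kappa}\big\langle U(U+R)^{\kappa-1}\big\rangle .$$
This establishes (16).

In summary, the glassy random-force dendrimer has two critical forces. Exponential growth of the MFPT from a given site ends at the temperature-independent force $f_c$ predicted in [3], but linear growth begins only above $f_a$. Between them lies a phase with stable passage times, in which the peripheral average is still exponential. Along $f=f_c$, the MFPT scales as $g^2$ above the freezing temperature, as $g^{3/2}\ln g$ at it, and as $g^{\beta/\beta_c}$ below it.

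These statements concern large $g$, and we have not estimated the corrections at the sizes synthesized so far. A closed form for $H$ and the limit laws of $T$ on the critical lines remain to be found. The dependence of $\kappa$ on temperature and force offers a test by single-molecule fluorescence.

---

[1] R. Kopelman *et al.*, Phys. Rev. Lett. **78**, 1239 (1997).

[2] A. Bar-Haim, J. Klafter and R. Kopelman, J. Am. Chem. Soc. **119**, 6197 (1997).

[3] S. Raychaudhuri, Y. Shapir, V. Chernyak and S. Mukamel, Phys. Rev. Lett. **85**, 282 (2000); cond-mat/0006452.

[4] S. Raychaudhuri, Y. Shapir and S. Mukamel, Phys. Rev. E **65**, 021803 (2002); cond-mat/0106613.

[5] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988).

[6] R. Lyons and R. Pemantle, Ann. Probab. **20**, 125 (1992); Y. Hu and Z. Shi, arXiv:1501.07700. For valley statistics in branching Brownian landscapes, see arXiv:2612.10621.

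[7] Y. Hu, *Local times of subdiffusive biased walks on trees*, arXiv:1412.4507.

[8] H. Kesten, M. V. Kozlov and F. Spitzer, Compositio Math. **30**, 145 (1975).

[9] A. Hammond, arXiv:1101.4043; see also G. Ben Arous, A. Fribergh, N. Gantert and A. Hammond, arXiv:0711.3686.

[10] P. R. Jelenković and M. Olvera-Cravioto, Adv. Appl. Probab. **44**, 528 (2012); arXiv:1006.3295. For $H>0$, see D. Buraczewski, E. Damek and J. Zienkiewicz, Bernoulli **21**, 489 (2015), or Jelenković and Olvera-Cravioto, arXiv:1405.6265.

[11] D. Buraczewski and K. Kolesko, *Linear stochastic equations in the critical case*, J. Difference Equ. Appl. **20**, 188 (2014); arXiv:1210.7732.

[12] E. Aïdékon and Z. Shi, Ann. Probab. **42**, 959 (2014); arXiv:1102.0217.

[13] F. Comets, T. Shiga and N. Yoshida, Bernoulli **9**, 705 (2003); Q. Liu and F. Watbled, Stochastic Process. Appl. **119**, 3101 (2009).

[14] S. V. Nagaev, Teor. Veroyatnost. i Primenen. **15**, 320 (1970).
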